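\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{q}{Question}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand\symdiff{\mathbin{\bigtriangleup}}
\newcommand\zfc{\textsf{\textup{ZFC}}}
\newcommand\gch{\textsf{\textup{GCH}}}

\begin{document}
\title[GCH above a strongly compact cardinal: a short proof]{GCH above a strongly compact cardinal by a single induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    We give a short proof of You's theorem that $\gch$ below a strongly compact cardinal implies $\gch$ everywhere.
    It consists of one induction, carried out on the cardinals of the target model of an elementary embedding.
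\end{abstract}
\maketitle

\section{Introduction}
Cantor's theorem gives $2^\lambda\ge\lambda^+$ for every infinite cardinal $\lambda$,
and the \emph{Generalized Continuum Hypothesis} ($\gch$) says that equality always holds.
Easton \cite{Easton} showed that, in $\zfc$ alone, $\gch$ can fail for the first time at any prescribed regular cardinal that is specified in a suitably absolute way.

Large cardinals restrict where the first failure can occur.
By a theorem of Scott it is not at a measurable cardinal,
and by reflection it is not above a supercompact cardinal
\cite[Corollary~5.8 and Proposition~22.2]{Kanamori}.
Solovay's work \cite{Solovay} shows that it is not at a singular cardinal above a strongly compact cardinal.
The regular case remained open for many years; see \cite{Apter} and \cite[Question~5.2]{ADU}.

\begin{q}[Woodin]
    Can the first failure of $\gch$ lie above a strongly compact cardinal?
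\end{q}

You \cite{You} recently proved that it cannot. The purpose of this note is to simplify the proof.

\begin{mainthm}[You]\label{thma}
    Let $\kappa$ be strongly compact. If $2^\mu=\mu^+$ for all infinite cardinals $\mu<\kappa$,
    then $2^\lambda=\lambda^+$ for all infinite cardinals $\lambda$.
\end{mainthm}

The only earlier proof known to us, that of \cite{You}, proceeds by induction on $\lambda$.
At each stage it takes an embedding $j:V\to M$ and a cover $D\in M$ of $j[\lambda]$ whose $M$-cardinality $d$ is as small as possible.
It shows that smaller sets in $M$ contain fewer than $\lambda$ points of $j[\lambda]$,
and that $d$ has cofinality at most $\lambda$ \cite[Lemma~2.3]{You}.
From these facts it deduces that a set of $M$-cardinality $d$ contains at most $2^{<\lambda}$ of the traces $j(A)\cap D$ \cite[Lemma~3.1]{You}.
Finally, the induction hypothesis evaluates $2^{<\lambda}$.

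We change the statement being proved. We fix $j$, let $D$ be an \emph{arbitrary} set of ordinals in $M$,
and show by induction on $|D|^M$ that $\gch$ holds at the cardinality of $j^{-1}[D]$.
This one induction does the work of both the induction on $\lambda$ and the choice of a minimal cover.
The two facts about minimal covers are no longer needed, and neither is the bound by $2^{<\lambda}$.
In their place we use only that a well-ordered chain of subsets of $\lambda$ has at most $\lambda$ members.

Two ideas are taken from \cite{You}: to list the traces using $\gch$ in $M$,
and to separate them by their first differences, which lie in the range of $j$ (see \eqref{eqdelta} below).
The trace map itself is older. It appears, for instance, in Goldberg's \cite[Lemma~2.8]{Goldberg},
and the study of the sizes of covers goes back to Ketonen \cite{Ketonen}.
The proof below does not rely on any result of these papers.

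\section{Preliminaries}\label{sec:prelim}

We work in $\zfc$. An \emph{embedding} is a definable elementary embedding $j:V\to M$ with $M$ a transitive class.
Cardinalities are those of $V$, unless they carry a superscript $M$ or occur in a statement about $M$.
For a set $D$ of ordinals, $j^{-1}[D]$ is the set of ordinals $\alpha$ with $j(\alpha)\in D$.
The \emph{first difference} of two distinct sets of ordinals $A$ and $B$ is
$$\Delta(A,B):=\min(A\symdiff B).$$

We use the same definition of strong compactness as \cite{You}.

\begin{defn}\label{dsc}
    An uncountable cardinal $\kappa$ is \emph{strongly compact} if for each cardinal $\lambda\ge\kappa$
    there are an embedding $j:V\to M$ with critical point $\kappa$ and a set $D\in M$ such that
    $j[\lambda]\subseteq D$ and $|D|^M<j(\kappa)$.
\end{defn}

If one starts instead from a fine $\kappa$-complete ultrafilter on $\mathcal P_\kappa(\lambda)$,
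then $j$ is the ultrapower map and $D$ is represented by the identity function.

\section{Proof of the main theorem}\label{sec:proof}

The whole argument is contained in one lemma, which does not mention $\kappa$.

\begin{lemma}\label{lmain}
    Let $j:V\to M$ be an embedding, and let $D\in M$ be a set of ordinals such that,
    in $M$, $\gch$ holds at every infinite cardinal $\le|D|$.
    If $\lambda:=|j^{-1}[D]|$ is infinite, then $2^\lambda=\lambda^+$.
\end{lemma}
\begin{proof}
    Keeping $j$ fixed, we use induction on $d:=|D|^M$, which is an infinite cardinal of $M$.
    Put $X:=j^{-1}[D]$, and suppose that $2^\lambda>\lambda^+$.

    Call $A^*:=j(A)\cap D$ the \emph{trace} of $A\subseteq X$. It belongs to $M$.
    For distinct $A,B\subseteq X$, the least point of $j(A)\symdiff j(B)$ is $j(\Delta(A,B))$, and this point is in $D$. Hence
    \begin{equation}\label{eqdelta}
        A^*\ne B^*\quad\text{and}\quad\Delta(A^*,B^*)=j(\Delta(A,B)).
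    \end{equation}

    In $M$, well-order $\mathcal P(D)$ in type $d^+$.
    There are more than $\lambda^+$ traces, so some trace is preceded by $\lambda^+$ others.
    In $M$, list all its predecessors as $\langle t_i\mid i<d\rangle$, allowing repetitions.
    For $i<d$, put
    $$S_i:=\{\Delta(t_k,t_l)\mid k,l\le i,\ t_k\ne t_l\}
      \quad\text{and}\quad Z_i:=j^{-1}[S_i].$$
    Then $S_i\in M$, $S_i\subseteq D$ and $|S_i|^M<d$, so the induction hypothesis applies to every $S_i$.

    The sets $Z_i$ form a well-ordered chain of subsets of $X$.
    This chain has at most $\lambda$ distinct members, since each step to the next member adds a new point of $X$.
    As $\lambda^+$ traces occur in the list, there are a member $Z$ of the chain
    and a family $\mathcal A$ of $\lambda^+$ subsets of $X$ such that
    every $A\in\mathcal A$ has $A^*=t_i$ for some $i$ with $Z_i=Z$.

    Given distinct $A,B\in\mathcal A$, let $i$ be the larger of their two indices.
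    By \eqref{eqdelta}, $j(\Delta(A,B))\in S_i$, that is, $\Delta(A,B)\in Z$.
    So $A\mapsto A\cap Z$ is injective on $\mathcal A$.
    In particular $Z$ is infinite, and the induction hypothesis gives
    $$\lambda^+\le 2^{|Z|}=|Z|^+.$$
    Since $Z\subseteq X$, it follows that $|Z|=\lambda$.
    But then the last equality reads $2^\lambda=\lambda^+$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thma}]
    Given a cardinal $\lambda\ge\kappa$, take $j$ and $D$ as in Definition~\ref{dsc}.
    By elementarity, $M$ satisfies $\gch$ below $j(\kappa)$.
    The set $D\cap j(\lambda)$ has $M$-cardinality less than $j(\kappa)$, and its preimage under $j$ is $\lambda$.
    Lemma~\ref{lmain} gives $2^\lambda=\lambda^+$.
\end{proof}

\begin{remark}
    The refinements in \cite[Remarks~3.2 and~3.3]{You} follow in the same way.
    Suppose that $\gch$ holds below $\kappa$, and that $j$ and $D$ as in Definition~\ref{dsc} exist for one cardinal $\lambda$.
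    Applying Lemma~\ref{lmain} to $D\cap j(\mu)$ gives $2^\mu=\mu^+$ for each infinite cardinal $\mu\le\lambda$.
    The critical point of $j$ plays no role, so Theorem~\ref{thma} also holds when $\kappa$ is only $\omega_1$-strongly compact.
\end{remark}

\end{document}
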